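# The copy complexity of retrieving non-linear features from noisy quantum states

Claude

*Autonomous unpublished manuscript*

## Abstract

The moments $\mathrm{Tr}[\rho^k]$ of a quantum state can be retrieved from noisy copies exactly when the noise is invertible. The observable shift method does this optimally within one family of $k$-copy protocols. We study the cost when all measurements are allowed. For any invertible channel whose inverse has diamond norm $\gamma$, we show that $O((k+(\gamma^2-1)k^2)/\delta^2)$ copies give accuracy $\delta$ in any dimension, and that this is optimal as a function of $\gamma$, $k$ and $\delta$. Our main result concerns $n$ qubits that each pass through a depolarizing channel of level $1-\lambda$. For every $\lambda\in(0,1)$, the copy complexity of the $k$-th moment is $\big((1+\lambda)/2\lambda^2\big)^n$, up to a factor polynomial in $k/\delta$ and independent of $n$. The same number of copies suffices for $\mathrm{Tr}[O\rho^k]$ with $k\ge2$, so these non-linear features are exponentially cheaper to retrieve than worst-case linear ones. The protocol builds a low-rank filter from the Pauli components of weight up to about $3n/4$ and inverts the noise only inside that filter.

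## I. Introduction

The moments $\mathrm{Tr}[\rho^k]$ determine the integer Rényi entropies, and the weighted moments $\mathrm{Tr}[O\rho^k]$ underlie virtual distillation [1]. With clean copies, the cyclic shift test [2] estimates a moment to additive error $\delta$ from $O(k/\delta^2)$ copies, which is optimal [3]. An experiment usually supplies copies of $\mathcal N(\rho)$ instead, where $\mathcal N$ is a known noise channel.

Quasi-probability decomposition (QPD) simulates $\mathcal N^{-1}$ on each copy [4]. Its optimal sampling overhead is $\gamma=\|\mathcal N^{-1}\|_\diamond$ [5,6], so a $k$-copy measurement must be repeated about $\gamma^{2k}/\delta^2$ times. Zhao *et al.* [7] proved that moments are retrievable if and only if $\mathcal N$ is invertible. They also introduced the observable shift method, which replaces $\gamma^k$ by an overhead $f_{\min}(\mathcal N,k)\le\gamma^k$. Their explicit $k$-th order protocol for depolarizing noise still has overhead $(1-\epsilon)^{-k}$, and they left the scalability of the method open.

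Two other lines of work bear on the problem. Hermitian-preserving map exponentiation simulates $e^{-i\rho t}$ from noisy copies [8]. Combined with polynomial transformations [9], it offers a route to polynomial dependence on $k$. For local depolarizing noise, Cotler, Gong and Kannan proved that purity testing with two-copy measurements needs exponentially many copies [10]. Kannan, Putterman and Cotler studied third moments and showed that fault-tolerant encoding reduces a noisy experiment to one layer of such noise [11]. To our knowledge, no upper and lower bounds with the same exponential rate were known for worst-case moment estimation in this model.

We address two questions:

1. *How does the cost of noise grow with the order $k$ when all measurements are allowed?*
2. *When noise acts on each of $n$ qubits, at exactly what rate does the cost grow with $n$?*

For the first question, we show that the noise is paid for once rather than $k$ times, and we determine the optimal dependence on $\gamma$, $k$ and $\delta$. For the second, we find the exact rate for local depolarizing noise of every strength. This needs a biased protocol, which we call the *spectral filter method*.

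## II. Cost of moment recovery

Let $T^*(\mathcal N,k,\delta)$ be the least $T$ for which some measurement on $\mathcal N(\rho)^{\otimes T}$ returns $\mathrm{Tr}[\rho^k]$ within error $\delta$, with probability at least $2/3$, for every $\rho$. Throughout, $k\ge2$ and $0<\delta\le1$. Put $\Phi=(\mathcal N^{-1})^\dagger$ and

$$V_k(\mathcal N)=k^2\max_\rho\ \mathrm{Var}_{\mathcal N(\rho)}\big[\Phi(\rho^{k-1})\big].$$

**Theorem 1** (Cost for a general channel). *Let $\mathcal N$ be an invertible channel in any finite dimension, and let $\gamma=\|\mathcal N^{-1}\|_\diamond$.*

*(a) For any $k$-copy observable $H$ with $\|H\|\le1$, the value $\mathrm{Tr}[H\rho^{\otimes k}]$ can be estimated within $\delta$, with probability at least $2/3$, from $\lceil24(k+(\gamma^2-1)k^2)/\delta^2\rceil$ noisy copies.*

*(b) For every $\gamma\ge1$, some qubit channel with this value of $\gamma$ has $T^*=\Omega\big((k+(\gamma^2-1)k^2)/\delta^2\big)$ for all $k$ and all $\delta\le1/40$.*

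*(c) Every such $\mathcal N$ satisfies*

$$T^*\le\Big\lceil\frac{6V_k}{\delta^2}+\frac{3k^2\gamma^2}{\delta}\Big\rceil,\qquad \liminf_{\delta\to0}\delta^2T^*\ge\frac{V_k}{20}.$$

The protocol measures the average of $\Phi^{\otimes k}(H)$ over all $k$-element subsets of the copies. This is a quantum U-statistic [12,13]. The factor $\gamma^{2k}$ arises when all $k$ inputs fluctuate together. After averaging, a joint fluctuation of $j$ inputs contributes at most $(k^2\gamma^2/T)^j/j!$ to the variance, so the high orders are suppressed.

The asymptotic efficiency of U-statistics on clean copies is known [14], as is the optimality of measuring $\Phi(O)$ for linear features [15]. Part (c) combines these ideas with an explicit remainder. The proofs are in Appendices B and C.

## III. Protocols for particular noise channels

For the two channels treated in Ref. [7], the protocol above is optimal at every order.

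**Proposition 2.** *Let $0\le\epsilon\le1/2$ and $\delta\le1/40$. For the depolarizing channel $\rho\mapsto(1-\epsilon)\rho+\epsilon I/d$ with any $d\ge2$, and for qubit amplitude damping of rate $\epsilon$,*

$$T^*=\Theta\big((k+\epsilon k^2)/\delta^2\big),$$

*with universal constants.*

Thus the noise costs only a constant factor up to order $k\approx1/\epsilon$, and a factor of order $\epsilon k$ beyond it. The proof is in Appendix C.

## IV. Local noise on large systems

For $z\in\mathbb C$, let $\mathcal D_z$ be the $n$-qubit map that multiplies each Pauli string of weight $w$ by $z^w$. Independent depolarizing noise of level $\epsilon$ on every qubit is $\mathcal D_\lambda$ with $\lambda=1-\epsilon$. We write

$$u=1/\lambda,\qquad\theta=\ln u,\qquad\Gamma=\frac{1+\lambda}{2\lambda^2}=u^{3/2}\cosh\frac\theta2 .$$

**Theorem 3** (Exact rate for local depolarizing noise). *For every $\lambda\in(0,1)$ there is a constant $a=a(\lambda)$ such that, for all $n\ge1$, $k\ge2$ and $\delta\le1/40$,*

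$$\frac{1-\lambda}{480(1+\lambda)}\,\frac{k^2}{\delta^2}\,\Gamma^n\ \le\ T^*(\mathcal D_\lambda,k,\delta)\ \le\ \Big(\frac k\delta\Big)^{a}\,\Gamma^n .$$

*The upper bound also holds for estimating $\mathrm{Tr}[O\rho^k]$, for any observable with $\|O\|\le1$. If in addition $\delta\le\big(2(1+\lambda)/(3-\lambda)^2\big)^n$, then $T^*\le\lceil9k^2\Gamma^n/\delta^2\rceil$.*

For fixed $\lambda$, $k$ and $\delta$, the complexity is therefore $\Theta(\Gamma^n)$, with no polynomial factor in $n$. The lower bound comes from the coherence of a GHZ state. The upper bound shows that no family of states is harder by more than a factor independent of $n$.

The condition $k\ge2$ cannot be dropped. Distinguishing the states $(I\pm Z^{\otimes n})/2^n$ after the noise takes $\Omega(u^{2n})$ copies, and $u^2>\Gamma$. The hardest linear feature is thus exponentially more expensive than any weighted moment.

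## V. Spectral filter method

A moment depends only on the large eigenvalues of $\rho$. We show that their eigenvectors can be isolated for fewer than $\Gamma^n$ copies, and that inverting the noise on a low-rank subspace costs about $\Gamma^n$.

Write $\|A\|_\sigma^2=\mathrm{Tr}[\sigma A^\dagger A]$. For a linear map $\mathcal B$ on $n$-qubit operators, define two seminorms,

$$\alpha(\mathcal B)=\sup_{\sigma,\ \|B\|_2\le1}\|\mathcal B(B)\|_\sigma,\qquad \kappa(\mathcal B)^2=\sup_{\sigma,\ \|v\|=1}\sum_i\big\|\mathcal B(|v\rangle\langle i|)\big\|_\sigma^2,$$

where $\sigma$ ranges over the noisy states $\mathcal D_\lambda(\rho)$. The first controls the statistical error of one matrix element, and the second that of a whole column.

**Lemma 4** (Fluctuations of the inverse). *For real $t$,*

$$\alpha(\mathcal D_u)^2\le\Gamma^n,\qquad\kappa(\mathcal D_u)^2\le u^{2n},$$

$$\alpha(\mathcal D_{e^{it}})^2\le\Big(\frac{1+\lambda}2\Big)^n,\qquad\kappa(\mathcal D_{e^{it}})^2\le\Big(1+\lambda\sin^2\frac t2\Big)^n.$$

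To find the relevant subspace, we use the fact that weak noise leaves a state intact with some probability. For $0<z\le1$, the arithmetic–geometric mean inequality gives

$$\mathcal D_z(\rho)\ \ge\ \Big(\frac{1+3z}4\Big)^n\rho\ \ge\ z^{3n/4}\rho. \tag{1}$$

The large eigenvectors of $\rho$ are therefore nearly contained in the span of the eigenvectors of $\mathcal D_z(\rho)$ whose eigenvalues are not much smaller than $z^{3n/4}$. At that resolution, Pauli weights well above $3n/4$ can be discarded. Recovering the remaining weights should cost about $u^{3n/2}$, which is below $\Gamma^n$. The next lemma provides a cutoff that stays within this margin. For a function $\ell$, let $\ell(W)$ be the map that multiplies strings of weight $w$ by $\ell(w)$.

**Lemma 5** (A cheap surrogate). *There are constants $c,g,C_1>0$, depending only on $\lambda$, with the following property. For every $n$ and every $0<\eta\le\theta/2$, there is a real function $\ell$ such that $R=\ell(W)(\rho)$ satisfies*

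$$\|R-\mathcal D_{e^{-\eta}}(\rho)\|_2\le e^{-(3/4+c)\eta n}$$

*for all states $\rho$, and the map $\mathcal A=\mathcal D_u\circ\ell(W)$ satisfies*

$$\kappa(\mathcal A)^2\le C_1e^{-gn/2}\,\Gamma^n,\qquad\alpha(\mathcal A)^2\le C_1e^{-gn/2}\,\Gamma^n\Big(\frac{1+\lambda}2\Big)^n.$$

Weight truncation is a standard tool in the simulation of noisy circuits [16]. Complex analysis has been used to invert product noise in classical population recovery [17]. The proof of Lemma 5 uses both ideas.

The protocol estimates

$$\mu=\mathrm{Tr}\big[O(G\rho G)^k\big],\qquad G=\big[I-(I-R)^D\big]^{2s}, \tag{2}$$

where $s$ depends only on $\lambda$ and $D$ is polynomial in $k/\delta$. For a Hermitian-preserving map $\mathcal B$, consider the matrix

$$X^{\mathcal B}=\sum_{i,j}\mathcal B(|j\rangle\langle i|)\otimes|i\rangle\langle j|,$$

whose entries are operators on one noisy copy. It is the operator used as a Hamiltonian in Ref. [8]. Its entrywise expectation is $\rho$ for $\mathcal B=\mathcal D_u$ and $R$ for $\mathcal B=\mathcal A$. The protocol has three steps.

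1. Assign a fresh batch of $b$ copies to each of the $L=k(1+4sD)$ occurrences of $\rho$ or $R$ in Eq. (2).
2. Replace each occurrence by the batch average of the corresponding $X^{\mathcal B}$. Taking the trace over the matrix indices gives an operator $\widehat O$ on $bL$ copies.
3. Measure $(\widehat O+\widehat O^\dagger)/2$ and output the result.

The filter $G$ is itself estimated, so fluctuations of the full inverse can leak through it. The leading leak is controlled by $\alpha(\mathcal A)\kappa(\mathcal D_u)$, and Lemmas 4 and 5 bound this product by $O(\Gamma^n)$. The lemmas are proved in Appendices D and E, and the protocol is analyzed in Appendix F.

## VI. Comparison with existing protocols

For a general channel, QPD and observable shift guarantee $O(k\gamma^{2k}/\delta^2)$ copies. Theorem 1 replaces this by the optimal $O((k+(\gamma^2-1)k^2)/\delta^2)$. This is consistent with the optimality statements of Ref. [7], which concern protocols acting on $k$ copies at a time.

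For local depolarizing noise, the table lists the base $x$ of the factor $x^n$ in each copy count.

| Task and protocol | Base $x$ | $\epsilon=0.1$ | Small $\epsilon$ |
|---|---|---|---|
| Purity by observable shift [7] (at least) | $\big((3-\lambda^2)/2\lambda^2\big)^2$ | 1.83 | $1+6\epsilon$ |
| General bound for exponentiation [8]; Theorem 1(a) | $\big((3-\lambda)/2\lambda\big)^2$ | 1.36 | $1+3\epsilon$ |
| Linear feature $Z^{\otimes n}$ (optimal) | $1/\lambda^2$ | 1.23 | $1+2\epsilon$ |
| Any fixed moment, Theorem 3 (optimal) | $(1+\lambda)/2\lambda^2$ | 1.17 | $1+3\epsilon/2$ |

At weak noise, the optimal exponent is one quarter of that of observable shift. The bias introduced by the filter is also needed. Every unbiased purity estimator has, at $\rho=I/2^n$, variance at least

$$\binom T2^{-1}\Big[\Big(\frac{1+3u^4}4\Big)^n-4^{-n}\Big]. \tag{3}$$

Since $(1+3u^4)/4-\Gamma^2=(u-1)^2(2u^2+2u+1)/4>0$, this grows exponentially in $n$ when $T=O(\Gamma^n)$. The first row of the table and Eq. (3) are derived in Appendix G.

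## VII. Conclusion and discussion

We have determined the optimal cost of moment retrieval in terms of the diamond norm of the inverse channel, and its exact exponential rate under local depolarizing noise. The rate is smaller than that of linear features because a moment only requires the noise to be inverted on a low-rank subspace.

These results concern the number of copies. The protocols measure many copies jointly, and we make no claim about their gate complexity. The exponent $a(\lambda)$ from our proof is large and diverges as $\lambda\to1$. It remains open whether $k^2\Gamma^n/\delta^2$ is the right order at every accuracy, as it is at high accuracy. The exact rates for local amplitude damping and for qudits are also open.

## Appendix A: Symbols and notation

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for Schatten norms, and $\sigma=\mathcal N(\rho)$. The seminorm $\|\cdot\|_\sigma$ comes from the form $\mathrm{Tr}[\sigma A^\dagger B]$, and the form of a product state is the tensor product of the forms. Measuring an observable $A$ gives an outcome whose mean square deviation from a real number $\mu$ is $\|A-\mu I\|_\sigma^2$.

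We use two standard facts.

* Inequalities between positive semidefinite forms are preserved by tensor products.
* For an invertible channel, $\mathcal N^{-1}=c_+\mathcal C_+-c_-\mathcal C_-$ with channels $\mathcal C_\pm$ and $c_\pm=(\gamma\pm1)/2$ [5,6]. In particular, $\|\Phi^{\otimes j}(A)\|\le\gamma^j\|A\|$.

## Appendix B: Upper bounds in Theorem 1

We may assume that $H$ is permutation invariant. For $T\ge k$, let

$$U=\binom Tk^{-1}\sum_{|S|=k}H_S,\qquad\widehat U=\Phi^{\otimes T}(U),$$

where $H_S$ acts on the copies in $S$. The map $\Phi$ is unital and $\mathrm{Tr}[\sigma\Phi(A)]=\mathrm{Tr}[\rho A]$, so $\widehat U$ has mean $\mathrm{Tr}[H\rho^{\otimes k}]$.

Put $\partial A=A-\mathrm{Tr}[\rho A]I$. Let $H_j$ be the partial expectation of $H$ in $\rho^{\otimes(k-j)}$ over its last $k-j$ factors, so that $\|H_j\|\le1$. The fraction of the sets $S$ that contain a given $j$-element set is $p_j=\binom kj/\binom Tj\le(k/T)^j$. Splitting each factor into its mean and its centered part gives Hoeffding's orthogonal decomposition [12,13]:

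$$\mathrm{Var}\,\widehat U=\sum_{j=1}^k\binom Tjp_j^2\,\big\|(\Phi\partial)^{\otimes j}(H_j)\big\|_{\sigma^{\otimes j}}^2. \tag{B1}$$

**Part (c).** Take $H=(S_k+S_k^\dagger)/2$, averaged over permutations, where $S_k$ is the cyclic shift. Then $H_1=\rho^{k-1}$, so the term $j=1$ is at most $V_k/T$. Centering is an orthogonal projection, so the norm in the $j$-th term is at most $\gamma^j$. Also $\binom Tjp_j^2\le(k^2/T)^j/j!$. For $T\ge k^2\gamma^2$ this gives

$$\mathrm{Var}\,\widehat U\le V_k/T+(k^2\gamma^2/T)^2.$$

At the stated $T$ this is below $\delta^2/3$, and Chebyshev's inequality applies.

**Part (a).** Let $\nu=\gamma^2-1$ and $\tau_\pm=\mathcal C_\pm(\sigma)$, so that $\rho=c_+\tau_+-c_-\tau_-$. Convexity and the Kadison–Schwarz inequality give

$$\|\Phi(A)\|_\sigma^2\le\gamma\big(c_+\|A\|_{\tau_+}^2+c_-\|A\|_{\tau_-}^2\big)=\|A\|_\rho^2+\nu\|A\|_\tau^2,\qquad\tau=\frac{\rho+\gamma\tau_-}{1+\gamma}.$$

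Applying this to $\partial A$ and adding $|\mathrm{Tr}[\rho A]|^2$ yields

$$\|\Phi(A)\|_\sigma^2\le\|A\|_\rho^2+\nu\|\partial A\|_\tau^2.$$

Take the $T$-th tensor power of this inequality and evaluate it at $U$. Applying $\partial$ to $j$ given copies annihilates every $H_S$ for which $S$ misses one of them. The resulting operator has norm at most $2^jp_j$. Hence

$$\mathrm{Var}\,\widehat U\le\mathrm{Var}_{\rho^{\otimes T}}U+\sum_{j\ge1}\binom Tj\Big(\frac{4\nu k^2}{T^2}\Big)^j\le\frac kT+e^{4\nu k^2/T}-1.$$

For the first term we used Eq. (B1) without noise. There $\binom Tjp_j^2\le\frac kT\binom kj$, so $\mathrm{Var}\,U\le\frac kT\mathrm{Var}\,H\le\frac kT$. At the stated $T$, the variance is at most $(k+8\nu k^2)/T\le\delta^2/3$. ∎

## Appendix C: Lower bounds and Proposition 2

A protocol of accuracy $\delta$ distinguishes two states whose moments differ by more than $2\delta$. Their noisy $T$-fold tensor powers must then have trace distance at least $1/3$.

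**Theorem 1(c).** Fix a full-rank $\rho$. Let $A$ be $k\Phi(\rho^{k-1})$ minus its mean in $\sigma$, and suppose $v=\mathrm{Tr}[\sigma A^2]>0$. Put

$$\sigma_t=\frac{(I+tA/2)\,\sigma\,(I+tA/2)}{1+t^2v/4}.$$

For small $t$, the operator $\rho_t=\mathcal N^{-1}(\sigma_t)$ is a state, and $\mathrm{Tr}[\rho_t^k]=\mathrm{Tr}[\rho^k]+tv+O(t^2)$. By Uhlmann's theorem, the squared fidelity of $\sigma$ and $\sigma_t$ is at least $(1+t^2v/4)^{-1}$.

Take $t=3\delta/v$ with $\delta$ small. The Fuchs–van de Graaf inequality forces $(1+t^2v/4)^{-T}\le8/9$, so $T\ge v/(20\delta^2)$. Full-rank states are dense, which proves the claim.

**A two-point bound.** The next family follows the hard instance of Ref. [3]. Let $\psi$ be pure, let $\tau$ be a state orthogonal to it, and put $\rho_x=(1-x)\psi+x\tau$. Suppose that $\mathcal N(\psi)$ and $\mathcal N(\tau)$ commute, with joint eigenvalues $r_i$ and $r_i'$.

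Take $x_0=1/(8k)$ and $x_1=x_0+5\delta/k\le1/(4k)$. On $[x_0,x_1]$, the function $\mathrm{Tr}[\rho_x^k]=(1-x)^k+x^k\mathrm{Tr}[\tau^k]$ has slope at most $-5k/8$. The two moments therefore differ by more than $2\delta$. The $\chi^2$ divergence of the two noisy states is $25\delta^2J/k^2$, where

$$J=\sum_i\frac{(r_i-r_i')^2}{(1-x_0)r_i+x_0r_i'}.$$

Relative entropy is additive and bounded by $\chi^2$, so Pinsker's inequality gives

$$T^*\ge\frac{k^2}{120\,\delta^2J}. \tag{C1}$$

**Theorem 1(b).** Take the dephasing channel that multiplies $X$ and $Y$ by $1/\gamma$. Its inverse has diamond norm $\gamma$. Use the states $|+\rangle$ and $|-\rangle$. Then $1/J=\gamma^2p(1-p)$ with $p=(1-1/\gamma)/2+x_0/\gamma\le1/2$. Hence $k^2/J\ge k/16+(\gamma^2-1)k^2/8$.

**Proposition 2.** Both channels have $\gamma\le(1+\epsilon)/(1-\epsilon)$ [5,7], so $\gamma^2-1\le16\epsilon$, and Theorem 1(a) gives the upper bound.

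For depolarizing noise, take $\tau=(I-\psi)/(d-1)$. For amplitude damping, take $\psi=|1\rangle\langle1|$ and $\tau=|0\rangle\langle0|$. In both cases $1/J=p(1-p)/(1-\epsilon)^2$ with $p=(1-\epsilon)x_0+\epsilon'$ and $\epsilon/2\le\epsilon'\le\epsilon$. Thus $k^2/J=\Omega(k+\epsilon k^2)$.

**Theorem 3.** Let $\psi$ and $\tau$ be the GHZ states $(|0^n\rangle\pm|1^n\rangle)/\sqrt2$. Their noisy versions commute and differ only on these two vectors. There the eigenvalues are

$$\tfrac12\Big[\Big(\frac{1+\lambda}2\Big)^n+\Big(\frac{1-\lambda}2\Big)^n\pm\lambda^n\Big].$$

Since $\big(\frac{1+\lambda}2\big)^n-\lambda^n\ge\frac{1-\lambda}{1+\lambda}\big(\frac{1+\lambda}2\big)^n$, we obtain $J\le4\frac{1+\lambda}{1-\lambda}\Gamma^{-n}$. Equation (C1) gives the lower bound. ∎

## Appendix D: Proof of Lemma 4

Let $\zeta\in\mathbb C$ with $r=|\zeta|\ge1$. Write $|P|$ for the weight of a Pauli string.

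**Bounds on $\alpha$.** Expand $B=2^{-n/2}\sum_Pb_PP$, so that $\sum_P|b_P|^2=\|B\|_2^2$. Define signs by $PQ=\mathrm{sgn}(P,Q)\,QP$, and put $x_P=\bar b_PP\rho^{1/2}$. Then

$$\|\mathcal D_\zeta(B)\|_\sigma^2=\sum_{P,Q}\Lambda_{PQ}\mathrm{Tr}[x_Q^\dagger x_P]\le\|\Lambda\|\,\|B\|_2^2,\qquad\Lambda_{PQ}=2^{-n}\bar\zeta^{|P|}\zeta^{|Q|}\lambda^{|PQ|}\mathrm{sgn}(P,Q).$$

The matrix $\Lambda$ is the $n$-th tensor power of

$$\frac12\begin{pmatrix}1&\lambda\zeta&\lambda\zeta&\lambda\zeta\\ \lambda\bar\zeta&r^2&-\lambda r^2&-\lambda r^2\\ \lambda\bar\zeta&-\lambda r^2&r^2&-\lambda r^2\\ \lambda\bar\zeta&-\lambda r^2&-\lambda r^2&r^2\end{pmatrix}.$$

This matrix has the double eigenvalue $r^2(1+\lambda)/2$. Its other two eigenvalues are those of $K_0/2$, where

$$K_0=\begin{pmatrix}1&\sqrt3\lambda r\\ \sqrt3\lambda r&r^2(1-2\lambda)\end{pmatrix}.$$

The diagonal entries of $r^2(1+\lambda)I-K_0$ are at least $\lambda$ and $3\lambda r^2$. Those of $r^2(1+\lambda)I+K_0$ are at least $2+\lambda$ and $(2-\lambda)r^2$. In each case their product is at least $3\lambda^2r^2$, so both matrices are positive semidefinite. Therefore $\|\Lambda\|=(r^2(1+\lambda)/2)^n$. Setting $\zeta=u$ and $\zeta=e^{it}$ proves both bounds.

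**Bounds on $\kappa$.** Expanding $|v\rangle\langle i|$ in Pauli strings and summing over $i$ gives

$$\sum_i\|\mathcal D_\zeta(|v\rangle\langle i|)\|_\sigma^2=\mathrm{Tr}\big[(\rho\otimes|v\rangle\langle v|)\,\Xi^{\otimes n}\big].$$

Here $\Xi$ acts on corresponding qubits of the two systems:

$$\Xi=\frac14\sum_{P,Q}\bar\zeta^{|P|}\zeta^{|Q|}\lambda^{|PQ|}\,PQ\otimes PQ=\frac{(1+3r^2)I+2\lambda(\mathrm{Re}\,\zeta-r^2)\Sigma}4,$$

with $\Sigma=X\otimes X+Y\otimes Y+Z\otimes Z$.

Transposing the second system preserves the trace and maps $\rho\otimes|v\rangle\langle v|$ to another state. So the sum is at most $\|\Xi^{T_2}\|^n$. The eigenvalues of $\Sigma^{T_2}$ are $-1$ and $3$.

For $\zeta=u$, the eigenvalues of $\Xi^{T_2}$ are $(3u^2+2u-1)/4$ and $(3u^2-6u+7)/4$, and both lie in $(0,u^2]$. For $\zeta=e^{it}$, they are $1+\lambda\sin^2(t/2)$ and $1-3\lambda\sin^2(t/2)$, and the first has the larger modulus. ∎

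## Appendix E: Proof of Lemma 5

**Constants.** Put

$$c_1=\frac\lambda2\Big(1-\frac\theta{\sinh\theta}\Big),\qquad g=\ln\cosh\frac\theta2-c_1,\qquad c=\frac g{4\theta}.$$

With $y=\theta/2$, the inequality $y\ge\tanh y$ gives $1-\theta/\sinh\theta\le\tanh^2y$. Also $\ln\cosh y=-\frac12\ln(1-\tanh^2y)\ge\frac12\tanh^2y$. Since $\lambda<1$, it follows that $g>0$.

**The cutoff.** Let $\beta=\lambda n/(8\sinh\theta)$. Choose an integer $m$, possibly negative, such that $w_0=m+2\beta$ lies in $[(\frac34+c)n,(\frac34+c)n+1]$. Define

$$\varphi(z)=z^{-m}e^{\beta(1/z-z)}.$$

For real $y$ and $t$,

$$\ln|\varphi(e^{-y+it})|=w_0y+2\beta(\sinh y-y)-4\beta\sinh y\,\sin^2(t/2).$$

Write $z_0=e^{-\eta}\in[\sqrt\lambda,1)$. The last identity shows that $|\varphi|=1$ on the unit circle and that $\varphi(z_0)\ge e^{w_0\eta}\ge1$. At $y=\theta$ it gives

$$|\varphi(\lambda e^{it})|^2=e^{2w_0\theta+c_1n}\,e^{-\lambda n\sin^2(t/2)}\le u^2\,\Gamma^ne^{-gn/2}\,e^{-\lambda n\sin^2(t/2)}. \tag{E1}$$

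Introduce the Poisson kernel and the integrals

$$\mathcal P(z)=\frac{1-z_0^2}{(1-z_0z)(1-z_0/z)},\qquad I_r(w)=\frac1{2\pi i}\oint_{|z|=r}z^w\varphi(z)\mathcal P(z)\frac{dz}z .$$

Set $\ell(w)=-I_\lambda(w)/\varphi(z_0)$. This is real by conjugation symmetry.

**Approximation.** The only pole in $\lambda\le|z|\le1$ is $z_0$, and its residue is $z_0^w\varphi(z_0)$. Therefore

$$\ell(w)=z_0^w-I_1(w)/\varphi(z_0).$$

On the unit circle, $\mathcal P$ is positive with mean one, so $|I_1(w)|\le1$. Hence $|\ell(w)-z_0^w|\le e^{-w_0\eta}$ for every $w$. Pauli strings are orthogonal and $\|\rho\|_2\le1$, which proves the first claim.

**Fluctuations.** By the definition of $\ell$,

$$\mathcal A=-\frac1{\varphi(z_0)}\int_{-\pi}^{\pi}\varphi(\lambda e^{it})\,\mathcal P(\lambda e^{it})\,\mathcal D_{e^{it}}\,\frac{dt}{2\pi}.$$

Since $z_0\ge\sqrt\lambda$, we have $|\mathcal P(\lambda e^{it})|\le(\sqrt u-1)^{-1}$. Apply the triangle inequality for $\alpha$ and $\kappa$, together with Lemma 4 and Eq. (E1). For $\kappa$, the last factor in Eq. (E1) cancels $(1+\lambda\sin^2(t/2))^n$. Both claims follow with $C_1=u^2/(\sqrt u-1)^2$. ∎

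## Appendix F: Upper bounds in Theorem 3

Writing $\mathcal D_u$ as a signed mixture of Pauli conjugations shows that $\gamma\le((3u-1)/2)^n$. Lemma 4 gives $V_k\le k^2\Gamma^n$. The last sentence of Theorem 3 now follows from Theorem 1(c).

It remains to analyze the filter protocol. Below, $C$ denotes constants that depend only on $\lambda$.

### 1. Parameters

Put $\omega=e^{-gn/4}$ and $s=\lceil1+4\ln2/g\rceil$, so that $\omega^{s-1}\le2^{-n}$. With constants $C_2$ and $C_3$ chosen large enough, in that order, set

$$\xi=\Big(\frac\delta{C_2k}\Big)^2,\qquad\eta=\frac{\ln(1/\xi)}{cn},\qquad q=e^{-3\eta n/4}=\xi^{3/(4c)},$$

$$D=\Big\lfloor\frac1{q\xi}\Big\rfloor,\qquad K=\frac{C_3k^2D^8}{\delta^2},\qquad b=\lceil K\Gamma^n\rceil .$$

If $\eta>\theta/2$, then $n<2\ln(1/\xi)/(c\theta)$, so $\gamma^2$ is bounded by a power of $k/\delta$. In that case, apply Theorem 1(a) to the Hermitian part of $(O\otimes I)S_k$.

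Assume from now on that $\eta\le\theta/2$. The protocol uses $bL\le Ck^3D^9\Gamma^n/\delta^2$ copies. This is at most $(k/\delta)^a\Gamma^n$ for a suitable $a(\lambda)$.

### 2. Bias

By Lemma 5 and Eq. (1), $R$ is Hermitian and

$$q\rho\le R+q\xi I,\qquad-q\xi I\le R\le(1+q\xi)I,\qquad\|R\|_2\le2.$$

In particular, $\|I-R\|\le1+1/D$. The operator $F=I-(I-R)^D=R\sum_{j<D}(I-R)^j$ therefore satisfies

$$\|F\|\le4,\qquad\|F\|_2\le6D. \tag{F1}$$

On $[-q\xi,1+q\xi]$ we have $(1-x)^{2D}\le e^2$ and $x(1-x)^{2D}\le2q\xi$. Consequently,

$$\|(I-F)\rho^{1/2}\|^2\le q^{-1}\max_x\,(1-x)^{2D}(x+q\xi)\le10\xi .$$

Let $G=F^{2s}$ and $M=G\rho G$. Since $I-G=\sum_{j<2s}F^j(I-F)$, we obtain $\|M-\rho\|\le C\sqrt\xi$ and $\|M\|_1\le C$. For large $C_2$, this gives $\|M\|\le1+1/k$.

Now expand $M^k-\rho^k=\sum_iM^{i-1}(M-\rho)\rho^{k-i}$. Because $k\ge2$, each term contains a factor $M$ or $\rho$, whose trace norm is at most $C$. Thus

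$$|\mu-\mathrm{Tr}[O\rho^k]|\le Ck\sqrt\xi\le\delta/2. \tag{F2}$$

### 3. Reduction to random matrices

Treat the $L$ occurrences in Eq. (2) as separate matrix variables. This gives a polynomial $p$ that is affine in each variable. Let $\mathcal B_l$ be the map assigned to position $l$, and let $M_l\in\{\rho,R\}$ be the corresponding mean. Let $Z_l$ be independent centered complex Gaussian matrices with

$$\mathbb E|\mathrm{Tr}[Z_lB]|^2=\|\mathcal B_l(B)\|_\sigma^2/b\quad\text{for all }B.$$

They exist because the right side is a positive semidefinite form. We claim that

$$\|\widehat O-\mu I\|_{\sigma^{\otimes bL}}^2\le\mathbb E\,\big|p(M_1+Z_1,\dots,M_L+Z_L)-\mu\big|^2. \tag{F3}$$

To see this, expand both sides around the means, with one multilinear term for each nonempty set of positions. On each side, distinct terms are orthogonal, because the fluctuations are centered and different positions are independent.

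The squared norm of a term is the tensor product of the covariance forms at its positions, evaluated on a coefficient tensor that is the same on both sides. The trace of $X^{\mathcal B}B$ over the matrix indices equals $\mathcal B(B)$. So the covariance form of batch $l$ is

$$\big(\|\mathcal B_l(B)\|_\sigma^2-|\mathrm{Tr}[\sigma\mathcal B_l(B)]|^2\big)/b,$$

which is at most that of $Z_l$. This proves Eq. (F3).

The adjoint $\widehat O^\dagger$ corresponds to the reversed word, which has the same form. Any bound on the right side of Eq. (F3) therefore also applies to $\widehat O^\dagger$, and hence to the measured observable.

### 4. Two norms for random matrices

For a random $2^n\times2^n$ matrix $A$, define

$$|A|=\sup_{\|v\|=1}\big(\mathbb E\|Av\|^2\big)^{1/2},\qquad|A|_*=\sup_B\big(\mathbb E|\mathrm{Tr}[AB]|^2\big)^{1/2}.$$

The second supremum is over random $B$ independent of $A$ with $|B|\le1$. Both norms obey the triangle inequality. For independent factors and deterministic $N$, they have the following properties.

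1. $|A_1A_2|\le|A_1||A_2|$ and $|N|=\|N\|$.
2. $|A_1A_2A_3|_*\le|A_1|\,|A_2|_*\,|A_3|$.
3. $|N|_*\le\|N\|_1$ and $|A|_*\le2^n|A|$.
4. $|NAN|_*\le\|N\|_2^2\,|A|$.
5. $|Z_l|\le\kappa(\mathcal B_l)/\sqrt b$ and $|NZ_l|\le\|N\|_2\,\alpha(\mathcal B_l)/\sqrt b$.

Property 1 follows by conditioning on $A_2$, and property 2 from property 1 and cyclicity of the trace. For property 3, use the singular value decomposition of $N$, and expand $\mathrm{Tr}[AB]$ in a basis.

For property 4, use $|\mathrm{Tr}[NANB]|\le\|AN\|_2\|BN\|_2$, independence, and $\mathbb E\|AN\|_2^2\le|A|^2\|N\|_2^2$. Property 5 follows from the identity

$$\mathbb E\|NZ_lv\|^2=\frac1b\sum_i\big\|\mathcal B_l(|v\rangle\langle i|N)\big\|_\sigma^2 .$$

### 5. Fluctuations of the filter

Write $Z'_j$ for the Gaussian matrices attached to occurrences of $R$, and $Z$ for one attached to $\rho$. Lemma 5 gives $|Z_j'|\le C\omega K^{-1/2}\le1/D$. Hence $|I-R-Z_j'|\le1+2/D$.

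A fluctuating copy of $F$ is $I-\prod_{j=1}^D(I-R-Z_j')=F+\Delta$, where telescoping gives

$$\Delta=\sum_{j=1}^D(I-R)^{j-1}Z_j'\prod_{j'>j}(I-R-Z'_{j'}).$$

Properties 1 and 5, together with Eq. (F1), yield

$$|\Delta|\le CDK^{-1/2}\omega\le\omega,\qquad|F\Delta|\le CD^2\alpha(\mathcal A)/\sqrt b .$$

Lemmas 4 and 5 give $\alpha(\mathcal A)\kappa(\mathcal D_u)\le C\Gamma^n$, and $u^2/\Gamma\le2$. Therefore

$$|Z|\le2^{n/2}K^{-1/2},\qquad|FZ|\le6DK^{-1/2},\qquad|F\Delta|\,|Z|\le CD^2/K. \tag{F4}$$

Let $E=\prod_{i=1}^s(F+\Delta_i)$, with independent $\Delta_i$. We claim that

$$|E|\le C,\qquad|E-F^s|\le CDK^{-1/2},\qquad|E|_*\le CD^2,\qquad|EZ|\le CD^2K^{-1/2}. \tag{F5}$$

Expand $E$ into $2^s$ words in $F$ and the $\Delta_i$. The first two bounds follow from property 1.

For the third bound, consider two cases.

* A word with at least two letters $F$ has $|\cdot|_*\le C\|F\|_2^2$, by properties 2 and 4.
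* Any other word has $|\cdot|_*\le2^n\cdot4\omega^{s-1}\le4$, by property 3.

For the fourth bound, consider three cases and use Eq. (F4).

* A word ending in $F$ contributes at most $C|FZ|$.
* A word that contains $F$ but ends in some $\Delta_i$ contains an adjacent pair $F\Delta$. It contributes at most $C|F\Delta||Z|$.
* The word without $F$ contributes at most $\omega^s|Z|\le K^{-1/2}$.

This proves Eq. (F5).

### 6. Fluctuations of the moment

A fluctuating copy of $M$ has the form $Y=E_1E_2(\rho+Z)E_3E_4$, with independent factors. By Eq. (F5),

$$|Y-M|\le CD^2K^{-1/2}\le1/k,\qquad|Y|_*\le|E_1|_*\,|E_2(\rho+Z)|\,|E_3E_4|\le CD^2 .$$

In particular, $|Y|\le1+2/k$. For independent copies $Y_1,\dots,Y_k$,

$$\mathrm{Tr}[OY_1\cdots Y_k]-\mu=\sum_{i=1}^k\mathrm{Tr}\big[OY_1\cdots Y_{i-1}(Y_i-M)M^{k-i}\big].$$

Since $k\ge2$, each term contains a factor $Y_1$ or $M$ besides $Y_i-M$. Bound that factor in $|\cdot|_*$ and all the others in $|\cdot|$. The root mean square of the sum is then at most

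$$k\cdot CD^2\cdot CD^2K^{-1/2}\cdot(1+2/k)^k\le\delta/4$$

for large $C_3$. By Eq. (F3) and Chebyshev's inequality, the measurement outcome lies within $\delta/2$ of $\mu$ with probability at least $3/4$. Together with Eq. (F2), this proves Theorem 3. ∎

## Appendix G: Bounds used in the comparison

For $k=2$, observable shift [7] requires a channel $\mathcal C$ and real numbers $f>0$ and $t$ with

$$f\,\mathcal C^\dagger(S_2)=\Phi^{\otimes2}(S_2)+tI,$$

and it uses of order $f^2/\delta^2$ rounds. The spectrum of $\mathcal C^\dagger(S_2)$ lies in $[-1,1]$. So $2f$ is at least the width of the spectrum of $\Phi^{\otimes2}(S_2)$.

For $\mathcal N=\mathcal D_\lambda$, this operator is $((I+u^2\Sigma)/2)^{\otimes n}$. Its eigenvalues are $((1+u^2)/2)^{n-j}((1-3u^2)/2)^j$, and they take both signs. Hence $f\ge\frac12((3u^2-1)/2)^n$, which is the first row of the table.

For Eq. (3), consider any measurement that is unbiased for the purity. A permutation-invariant operator is determined by its expectations in $\sigma^{\otimes T}$ for $\sigma$ in an open set of states. The permutation average of the first-moment operator must therefore equal $\widehat U$. By operator convexity of the square, the variance is at least $\mathrm{Var}\,\widehat U$; see also Ref. [14]. At $\rho=I/2^n$, Eq. (B1) gives

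$$\mathrm{Var}\,\widehat U=\binom T2^{-1}4^{-n}\sum_{P\ne I}u^{4|P|},$$

which is Eq. (3). ∎
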